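\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\Y{\mathbb Y}
\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\TT{\mathbb T}
\newcommand\X{\mathfrak X}
\newcommand\A{\mathcal A}
\newcommand\D{\mathcal D}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\zz{{z,z',\xi}}
\newcommand\unX{\underline X}
\newcommand\unK{\underline K}
\newcommand\Bes{{\mathrm{Bessel}}}
\newcommand\sine{{\mathrm{sine}}}
\newcommand\gam{{\mathrm{gamma}}}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Prob{Prob}
\DeclareMathOperator\const{const}
\DeclareMathOperator\Span{span}
\DeclareMathOperator\im{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

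\title{Z--measures and nested projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Every orthogonal projection $K$ in the space $\ell^2(\X)$ over a countable set
$\X$ defines a random subset of $\X$: a given finite set is contained in it with
probability equal to the corresponding principal minor of $K$, see \cite{Ly}.
Many determinantal point processes of combinatorial origin are of this kind.
One usually identifies $K$ by computing its matrix. But a projection is also
determined by its range, and the range may be much easier to find.

We will apply this observation to the z--measures on Young diagrams. The point
processes attached to them have two properties:

\begin{itemize}
\item They are determinantal.

\item Their correlation operator is the spectral projection onto the positive
part of the spectrum of an explicit second order difference operator $D$ on the
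lattice of half--integers.
\end{itemize}

Together these form the theorem on which Olshanski's paper \cite{Ol} rests, the
only statement there that bears this title. In this form it is due to Borodin
and Olshanski \cite{BO-Meixner}, who obtained it by analytic continuation from
the Meixner ensemble. The first property was discovered in \cite{BO-CMP} and has
since been proved in many ways: by means of the infinite wedge space
\cite{Ok-wedge}, \cite{Ok-SL2}, by inverting a Gram matrix \cite{Jo}, \cite{BR},
from the Giambelli formula \cite{BN}, \cite{BOS}, and with Macdonald's
operators \cite{Ag}. These arguments produce a formula for the kernel. To reach
the second property one must still build a complete orthonormal system of
eigenfunctions of $D$ and match the formula with the eigenfunction expansion.

The purpose of this note is to prove both properties without computing the
kernel. Conditioned to have at most $N$ rows, the random diagram is governed by
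a projection of rank $N$. The ranges of these projections {\it increase\/} with
$N$, so the passage to the limit needs no estimates. In terms of generating
functions, the limit range is generated by the products
$$
(1-\sqrt\xi\,\om)^{-z}\,G(\om), \qquad
G \text{ holomorphic for } 1\le|\om|\le\infty .
$$
In the same terms $D$ is a differential operator of first order. Its
eigenfunctions are a fixed function times the powers of a M\"obius
transformation, and one sees at once that the nonnegative powers generate the
same subspace.

The proof covers the whole range of parameters in the theorem of \cite{Ol}. Its
only inputs, apart from elementary analysis, are the Cauchy--Binet,
Jacobi--Trudi and hook--content formulas. It uses no special functions, Fock
space, group representations, matrix inversion or analytic continuation of
kernels, and the norms of the eigenfunctions are never needed.

Several ingredients are borrowed. Truncation to $N$ rows by means of the
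Jacobi--Trudi formula is used by Johansson \cite{Jo}. The eigenfunctions, the
gauge factor $g$ and the M\"obius substitution below all occur, up to inessential
changes, in \cite[\S2]{BO-Meixner}. Behind them is the classical action of
$\mathfrak{sl}(2)$ on the circle; the relevance of this Lie algebra to the
z--measures is explained in \cite{Ok-SL2}. Encoding an infinite determinant by a
subspace of functions on the circle is the point of view of Sato and of Segal and
Wilson \cite{SW}. For the Gamma kernel, a description of the range related to
Beurling's theorem was derived from the known kernel by Bufetov and Olshanski
\cite{BuO}. What seems to be new is the use of monotonicity, together with a
comparison of subspaces, in place of the computation of the kernel.

The note is arranged as follows. In \S2 we fix the terminology and recall the
case of finite rank. The theorem is proved in \S3. In \S4, which is not needed
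for that proof, we check that the limit transitions of \cite{Ol} can also be
carried out without representation theory.

\section{Definitions}

Let $\X$ be a countable set, $\{e_x\}$ the standard basis of $\ell^2(\X)$, and
$\ell^2_0(\X)$ the subspace of finitely supported functions. A {\it point
process\/} is a random subset $X\subset\X$. It is {\it determinantal\/} with
{\it correlation operator\/} $K$ if, for every finite $A\subset\X$,
$$
\Prob(A\subset X)=\det[K(x,y)]_{x,y\in A}, \qquad K(x,y):=(Ke_y,e_x).
$$
The matrix $K(x,y)$ is then called the {\it correlation kernel\/}. For a
selfadjoint operator $D$, we write $\Proj_+(D)$ for its spectral projection
corresponding to $(0,+\infty)$.

The basic example is classical (see, e.g., \cite{Ly}). We include the proof.

\begin{Proposition}\label{finite}
Let $v_1,\dots,v_N\in\ell^2(\X)$ be linearly independent. The random $N$--point
set $X=\{x_1,\dots,x_N\}$ with probabilities proportional to
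$|\det[v_j(x_i)]|^2$ is determinantal. Its correlation operator is the
orthogonal projection $K$ onto $\Span(v_1,\dots,v_N)$.
\end{Proposition}

\begin{proof}
A change of basis in the span multiplies all the determinants by the same
constant, so we may take the $v_j$ orthonormal. The matrix $U$ with columns
$v_j$ then satisfies $U^*U=1$ and $UU^*=K$. Let $t$ be a function supported by a
finite set $A$, viewed as a diagonal matrix. By the Cauchy--Binet formula and
the identity $\det(1+BC)=\det(1+CB)$,
$$
\sum_X|\det[v_j(x_i)]|^2\prod_{x\in X}(1+t(x))=\det(U^*(1+t)U)
=\det[\delta_{xy}+t(x)K(x,y)]_{x,y\in A}.
$$
Taking $t=0$ shows that the weights sum to $1$. Now compare the coefficients of
$\prod_{x\in A}t(x)$.
\end{proof}

\section{Z--measures and functions on the circle}

\subsection{Z--measures \cite{BO-CMP}}
Throughout this section $0<\xi<1$, and $(z,z')$ belongs to one of two series:

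\begin{itemize}
\item {\it Principal series\/}: $z\notin\mathbb R$ and $z'=\bar z$.
\item {\it Complementary series\/}: $z,z'\in(m,m+1)$ for some $m\in\Z$.
\end{itemize}

In either case $(z+n)(z'+n)>0$ for all $n\in\Z$. The {\it z--measure\/} is the
probability measure on the set $\Y$ of Young diagrams given by
$$
M_\zz(\la)=(1-\xi)^{zz'}\xi^{|\la|}(z)_\la(z')_\la
\left(\frac{\dim\la}{|\la|!}\right)^2, \qquad
(z)_\la:=\prod_{(i,j)\in\la}(z+j-i).
$$
Here $|\la|$ counts the boxes of $\la$ and $\dim\la$ counts its standard
tableaux; the number of rows will be denoted by $\ell(\la)$. The map
$$
\la\mapsto\unX(\la)=\{\la_i-i+\tfrac12\mid i=1,2,\dots\}
$$
carries $M_\zz$ to a point process $P_\zz$ on $\Z':=\Z+\frac12$.

Put $q=\sqrt\xi$ and
$$
H(\om)=(1-q\om)^{-z}=\sum_{n\in\Z}h_n\om^n,
$$
so that $h_0=1$ and $h_n=0$ for $n<0$. Complex powers are taken with the
principal branch. We need one standard identity:
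\begin{equation}\label{JT}
\det[h_{\la_i-i+j}]_{i,j=1}^N=q^{|\la|}(z)_\la\,\frac{\dim\la}{|\la|!}\,,
\qquad N\ge\ell(\la).
\end{equation}
Both sides are polynomials in $z$. For $z=1,2,\dots$ both equal the Schur
polynomial $s_\la(q,\dots,q)$ in $z$ variables, by the Jacobi--Trudi and
hook--content formulas \cite[Ch.~I, (3.4); \S3, Ex.~4; \S5, Ex.~2]{Ma}.

\subsection{Generating functions}
Set $\alpha(x)=\sqrt{(z+x+\frac12)(z'+x+\frac12)}>0$ for $x\in\Z'$, and define a
nowhere vanishing function $g$ on $\Z'$ by $g(-\frac12)=1$ and
\begin{equation}\label{gauge}
\frac{g(x+1)}{g(x)}=\frac{\alpha(x)}{z+x+\frac12}=\frac{z'+x+\frac12}{\alpha(x)}\,.
\end{equation}
The modulus of this ratio is $1+O(|x|^{-1})$, so $g$ grows at most polynomially.

Let $\A$ be the algebra of functions holomorphic near the unit circle $\TT$. Let
$\A_-\subset\A$ consist of those that extend holomorphically to a neighborhood
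of $\{|\om|\ge1\}\cup\{\infty\}$. Define an injective map
$T:\A\to\ell^2(\Z')$ by
$$
(TF)(x)=g(x)\,F_{x+\frac12}, \qquad \text{where } F(\om)=\sum_{n\in\Z}F_n\om^n.
$$
By Cauchy's estimates, $TF$ decays exponentially, and $T$ takes a series
converging uniformly near $\TT$ to a series converging in $\ell^2(\Z')$. For
$\Phi\in\A$ we put
$$
V(\Phi)=\text{the closure of } T(\Phi\A_-) \text{ in } \ell^2(\Z').
$$

\begin{Proposition}\label{span}
Let $\Phi\in\A$ have no zeros on $\TT$, and let $b$ be any M\"obius
transformation taking $\{|\om|\ge1\}\cup\{\infty\}$ onto the closed unit disc.
Then the closed span of the vectors $T(\Phi b^k)$ is $\ell^2(\Z')$ when $k$ runs
over $\Z$, and is $V(\Phi)$ when $k$ runs over $0,1,2,\dots$\,.
\end{Proposition}

\begin{proof}
Take $b$ as a new coordinate. Every $G\in\A$ has a Laurent expansion
$\sum c_kb^k$ converging uniformly near $\TT$, and $G\in\A_-$ if and only if
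$c_k=0$ for all $k<0$. Multiply by $\Phi$ and apply $T$. This gives the second
claim. It also gives the first, because $T(\Phi\A)=T\A$ contains the vectors
$T\om^{x+1/2}=g(x)e_x$.
\end{proof}

\subsection{From $N$ rows to arbitrary diagrams}

\begin{Proposition}\label{range}
The process $P_\zz$ is determinantal, and its correlation operator is the
orthogonal projection onto $V(H)$.
\end{Proposition}

\begin{proof}
For $j=1,2,\dots$ put $v_j=T(H\om^{1-j})$, that is,
$v_j(x)=g(x)h_{x+j-\frac12}$. These vectors are linearly independent, and
$v_1,\dots,v_N$ vanish for $x<-N$. Let $K_N$ be the orthogonal projection onto
$\Span(v_1,\dots,v_N)$.

The formula $x_i=\la_i-i+\frac12$, $1\le i\le N$, identifies the diagrams with
$\ell(\la)\le N$ with the $N$--point subsets of $\Z'\cap(-N,\infty)$. The subset
attached to $\la$ is $\unX(\la)\cap(-N,\infty)$. Adding the box $(i,j)$ moves
$x_i$ from $j-i-\frac12$ to $j-i+\frac12$, so \eqref{gauge} gives
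$$
\prod_{i=1}^N\left|\frac{g(x_i)}{g(\frac12-i)}\right|^2
=\left|\frac{(z')_\la}{(z)_\la}\right|.
$$
Combining this with \eqref{JT} and $(z)_\la(z')_\la>0$, we get
$$
|\det[v_j(x_i)]|^2=\prod_{i=1}^N|g(x_i)|^2\cdot|\det[h_{\la_i-i+j}]|^2
=C_N\,M_\zz(\la),
$$
where $C_N>0$ does not depend on $\la$. By Proposition \ref{finite}, for every
finite $A\subset\Z'\cap(-N,\infty)$,
\begin{equation}\label{cond}
\Prob\bigl(A\subset\unX(\la)\bigm|\ell(\la)\le N\bigr)
=\det[K_N(x,y)]_{x,y\in A}.
\end{equation}

Fix $A$ and let $N\to\infty$. The events $\ell(\la)\le N$ increase to $\Y$, so
the left side of \eqref{cond} tends to $\Prob(A\subset\unX(\la))$. The ranges of
the $K_N$ also increase, so $K_N$ converges strongly to the projection onto the
closed span of all the $v_j$. This span is $V(H)$, by Proposition \ref{span}
with $b=1/\om$.
\end{proof}

\subsection{The hypergeometric difference operator}
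This is the operator
\begin{equation}\label{D}
\D_\zz f(x)=q\alpha(x)f(x+1)-\bigl(x+\xi(z+z'+x)\bigr)f(x)+q\alpha(x-1)f(x-1)
\end{equation}
of \cite{BO-Meixner}, \cite{Ol}. It is symmetric on $\ell^2_0(\Z')$; let $D_\zz$
be its closure. From now on
$$
\Phi(\om)=(1-q\om)^{-z}\Bigl(1-\frac q\om\Bigr)^{z'-1}, \qquad
b(\om)=\frac{1-q\om}{\om-q}\,, \qquad f_k=T(\Phi b^k).
$$
Since $|b|=1$ on $\TT$ and $b(\infty)=-q$, Proposition \ref{span} applies to
this pair.

\begin{Proposition}\label{eigen}
The operator $D_\zz$ is selfadjoint. The vectors $f_k$, $k\in\Z$, form an
orthogonal basis of $\ell^2(\Z')$, and
$$
D_\zz f_k=(1-\xi)(k+\tfrac12)f_k .
$$
\end{Proposition}

\begin{proof}
Let $F\in\A$ and $n=x+\frac12$. By \eqref{gauge},
$$
\frac{(\D_\zz TF)(x)}{g(x)}=q(z'+n)F_{n+1}+q(z+n-1)F_{n-1}
-\bigl((1+\xi)(n-\tfrac12)+\xi(z+z')\bigr)F_n .
$$
The right side is the coefficient of $\om^n$ in
$$
LF:=-p\,\om F'+\bigl(r+\tfrac{1-\xi}2\bigr)F,
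$$
where
$$
p=(1-q\om)\Bigl(1-\frac q\om\Bigr), \qquad
r=z(q\om-\xi)+(z'-1)\Bigl(\frac q\om-\xi\Bigr).
$$
Thus $\D_\zz T=TL$. Logarithmic differentiation gives
$$
p\,\om\Phi'/\Phi=r, \qquad p\,\om b'/b=-(1-\xi).
$$
Hence $L(\Phi b^k)=(1-\xi)(k+\frac12)\Phi b^k$, and so
$\D_\zz f_k=(1-\xi)(k+\frac12)f_k$.

The function $f_k\ne0$ decays exponentially, while the coefficients of \eqref{D}
are $O(|x|)$. Its truncations therefore converge in the graph norm, and $f_k$
lies in the domain of $D_\zz$. As eigenvectors of a symmetric operator with
distinct eigenvalues, the $f_k$ are orthogonal. They are complete by Proposition
\ref{span}. It follows that $D_\zz\pm i$ have dense ranges, so the closed
symmetric operator $D_\zz$ is selfadjoint.
\end{proof}

The spectrum of $D_\zz$ is thus simple and equal to $(1-\xi)\Z'$. Since the
coefficients of \eqref{D} are real, each eigenvalue $(1-\xi)a$ has a real unit
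eigenvector $\psi_{a;\zz}$, unique up to sign and proportional to $f_{a-1/2}$.

\begin{Theorem}[\cite{BO-Meixner}, \cite{Ol}]\label{main}
For $(z,z')$ in the principal or complementary series and $0<\xi<1$, the process
$P_\zz$ is determinantal with correlation operator $\Proj_+(D_\zz)$.
Equivalently, it has the correlation kernel
$$
\unK_\zz(x,y)=\sum_{a\in\Z',\;a>0}\psi_{a;\zz}(x)\,\psi_{a;\zz}(y),
\qquad x,y\in\Z'.
$$
\end{Theorem}

\begin{proof}
By Proposition \ref{range}, the correlation operator is the orthogonal
projection onto $V(H)$. By Proposition \ref{eigen}, the range of
$\Proj_+(D_\zz)$ is the closed span of $f_0,f_1,\dots$, which is $V(\Phi)$ by
Proposition \ref{span}. Finally, $\Phi/H=(1-q/\om)^{z'-1}$ is an invertible
element of $\A_-$. Therefore $\Phi\A_-=H\A_-$ and $V(\Phi)=V(H)$.
\end{proof}

\begin{Remark}
An explicit formula for the kernel can be read off afterwards. Put
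$\Psi=(1-q/\om)\Phi$. For $m\le0$ we have $\Psi\om^m\in\Phi\A_-$. For $m\ge1$,
the function $\Psi\om^m/\Phi=(\om-q)\om^{m-1}$ is holomorphic in the closed unit
disc and vanishes at $q$, so it expands in negative powers of $b$. Hence
$\Proj_+(D_\zz)$ fixes $T(\Psi\om^m)$ for $m\le0$ and annihilates it for
$m\ge1$. Expanding $\om^{y+1/2}/\Psi$ in powers of $\om$ gives
$$
\unK_\zz(x,y)=\frac{g(x)}{g(y)}\sum_{a\in\Z',\;a>0}\Psi_{x+a}\,(1/\Psi)_{-y-a}.
$$
Up to the factor $g(x)/g(y)$, which does not affect principal minors, this is
Okounkov's kernel \cite{Ok-wedge} for the z--measures.
\end{Remark}

\section{From the discrete hypergeometric kernel to the Bessel, sine and Gamma
kernels}

In \cite{Ol}, Theorem \ref{main} is the starting point for three limit
transitions. The limit operators are
\begin{align*}
\D^\Bes_\theta f(x)&=\sqrt\theta f(x+1)-xf(x)+\sqrt\theta f(x-1),
&& x\in\Z',\ \theta>0,\\
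\D^\sine_c f(x)&=f(x+1)-2cf(x)+f(x-1), && x\in\Z,\ |c|<1,
\end{align*}
and $\D^\gam_{z,z'}$, which is \eqref{D} with $\xi=q=1$. We denote their closures
from $\ell^2_0$ by the letter $D$.

The method is that of \cite{BO-JAlg} and \cite{Ol}, and relies on the following
standard fact \cite[Theorems VIII.25(a), VIII.24(b)]{RS}. Suppose that
selfadjoint operators $A_n$ and $A$ have a common core on which $A_nf\to Af$.
Then $A_n\to A$ in the strong resolvent sense. If, moreover, $0$ is not an
eigenvalue of $A$, then $\Proj_+(A_n)\to\Proj_+(A)$
strongly.\footnote{Theorem VIII.24(b) concerns bounded intervals. Apply it to
$(0,R)$ and $(-R,0)$, where $\pm R$ are not eigenvalues of $A$, and let
$R\to\infty$.} Only the verification of the hypotheses differs from \cite{Ol}.

\begin{Proposition}\label{limitops}
The operators $D^\Bes_\theta$, $D^\sine_c$ and $D^\gam_{z,z'}$ are selfadjoint,
and $0$ is not an eigenvalue of any of them.
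\end{Proposition}

\begin{proof}
For selfadjointness we use Carleman's argument. In each case the coefficient
$\beta(x)$ of $f(x+1)$ is $O(1+|x|)$. Let $f\in\ell^2$ solve $\D f=\pm if$, and
put $w(x)=\beta(x)\im\bigl(f(x+1)\overline{f(x)}\bigr)$. Then
$w(x)-w(x-1)=\pm|f(x)|^2$, so $w$ is monotone. Since also
$\sum|w(x)|/(1+|x|)<\infty$, the function $w$ tends to $0$ at both ends. Hence
$w=0$ and $f=0$.

The Fourier transform turns $D^\sine_c$ into multiplication by $2(\cos t-c)$,
which has no eigenvalues.

For $D^\Bes_\theta$, the proof of Proposition \ref{eigen} applies with
$$
g=1,\quad LF=-\om F'+\bigl(\sqrt\theta(\om+\om^{-1})+\tfrac12\bigr)F,\quad
\Phi=e^{\sqrt\theta(\om-1/\om)},\quad b=1/\om .
$$
It shows that the spectrum is $\Z'$.

It remains to exclude a nonzero $f\in\ell^2(\Z')$ with $\D^\gam_{z,z'}f=0$. For
$f=gu$, this equation says that
$$
C:=(z'+x+\tfrac12)u(x+1)-(z+x+\tfrac12)u(x)
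$$
does not depend on $x$. If $z=z'$, then $|g|=1$ and
$u(x+1)-u(x)=C/(z+x+\frac12)$. So $u$ is constant or unbounded, and
$f\in\ell^2$ forces $f=0$.

Let $z\ne z'$. Taking $u=1$ shows that $g$ is a solution, and interchanging $z$
and $z'$ shows that $1/g$ is another. By \eqref{gauge},
$$
\frac{g(x+1)^2}{g(x)^2}=\frac{z'+x+\frac12}{z+x+\frac12}\,, \qquad\text{so}\qquad
g(x)^2\sim\const\cdot x^{z'-z}\quad(x\to+\infty)
$$
with a nonzero constant. Thus $g$ and $1/g$ are linearly independent, and any
nonzero solution is $f=c_1g+c_2/g$ with $(c_1,c_2)\ne(0,0)$. In the
complementary series, $|f(x)|^2$ is asymptotic to a positive multiple of
$x^{z'-z}$ or of $x^{z-z'}$. This is not summable, because $|z-z'|<1$. In the
principal series, $|g|=1$ and $g^2$ has no limit, so $|f|=|c_1g^2+c_2|$ does not
tend to $0$.
\end{proof}

\begin{Corollary}[\cite{Ol}]
The following limits hold in the strong operator topology.

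{\rm(i)} If $\xi\to0$, $z,z'\to\infty$ and $\xi zz'\to\theta$, then
$\Proj_+(D_\zz)\to\Proj_+(D^\Bes_\theta)$.

{\rm(ii)} Let $\theta\to\infty$, choose $s_\theta\in\Z'$ with
$s_\theta/\sqrt\theta\to2c$, and identify $\Z'$ with $\Z$ by
$x\mapsto x-s_\theta$. Then $\Proj_+(D^\Bes_\theta)\to\Proj_+(D^\sine_c)$.

{\rm(iii)} If $z,z'$ are fixed and $\xi\to1$, then
$\Proj_+(D_\zz)\to\Proj_+(D^\gam_{z,z'})$.
\end{Corollary}

\begin{proof}
In (ii), divide $D^\Bes_\theta$ by $\sqrt\theta$; this does not change
$\Proj_+$. In all three cases the coefficients of the difference operators then
converge pointwise, so the operators converge on $\ell^2_0$. By Propositions
\ref{eigen} and \ref{limitops}, this subspace is a common core and $0$ is not an
eigenvalue of the limit operator. The fact quoted above applies.
\end{proof}

The matrices of the three limit projections are the discrete Bessel kernel, the
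discrete sine kernel and the Gamma kernel; for their explicit form see \cite{Ol}
and \cite{BO-Gamma}.

\end{document}
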